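# The Friedrichs extension of elliptic wedge operators of any order, with variable and critical indicial roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gil and Mendoza determined the Friedrichs domain of every semibounded elliptic cone operator. Krainer and Mendoza treated manifolds with edges, for second order operators whose indicial roots avoid three lines, one of which is the critical line. We determine the Friedrichs domain for wedge operators of any order, with no condition on the location or multiplicity of the indicial roots. The roots may vary, cross, and reach the critical line over an arbitrary closed subset of the edge. We keep only the Krainer–Mendoza hypothesis on the normal family. We show that this hypothesis cannot be dropped and that it is equivalent to a Hardy inequality. We also obtain a symbolic criterion for semiboundedness.

## 1. Introduction

### 1.1. Setting

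Let $M$ be a compact manifold whose boundary fibres over a closed manifold $Y$ of dimension $d$, with closed fibres $Z_y$. The conical case is $d=0$. Let $L^2_b$ be the space of sections of a Hermitian bundle $E$ that are square integrable for a positive $b$-density. We suppress $E$ from the notation. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for unweighted $L^2$ norms and pairings, and $C_c^\infty$ refers to compact support in the interior.

As in [GM, §2], choose a boundary defining function $x$ and a collar $\{x<2\}\cong[0,2)\times\partial M$ on which $E$, its metric and the density are products. Put
$$t=-\log x,\qquad D=xD_x=i\partial_t .$$
Fix a smooth real function $\omega(x)$, equal to $1$ near $[0,1/e]$ and to $0$ near $[1,\infty)$.

A *chart* consists of coordinates $y$ centred at a point of $Y$, together with $x$-independent trivializations of the fibration and of the Hermitian bundle. After multiplying sections by the square root of a Jacobian, the density is $dt\,dy\,dz$. An edge operator $P\in\operatorname{Diff}^{2m}_e(M)$ has the form
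$$P=\sum_{j+|\alpha|\le 2m}p_{j\alpha}(x,y)\,x^{|\alpha|}D_y^\alpha D^j$$
in a chart, where $p_{j\alpha}$ is a smooth family of differential operators of order $2m-j-|\alpha|$ on the fibre $Z$. Its principal symbol, its ellipticity and the Sobolev spaces $H^s_e$ are defined using $D,\ xD_y,\ D_z$; see [M]. The *indicial operator* and the *normal family* act on $\mathbb R_t\times Z$:
$$I_y=\sum_j p_{j0}(0,y)D^j,\qquad N(y,\eta)=\sum_{j,\alpha}p_{j\alpha}(0,y)(x\eta)^\alpha D^j .$$
Replacing $D$ by $\sigma\in\mathbb C$ gives the family $I_y(\sigma)$ on $Z$. The *indicial roots* at $y$ are the $\sigma$ for which it is not invertible.

Throughout, $P$ is elliptic and symmetric in $L^2_b$, with $m\ge1$. For $\nu>0$ we study
$$A=x^{-\nu}P:\ C_c^\infty\subset x^{-\nu/2}L^2_b\to x^{-\nu/2}L^2_b .$$
Its quadratic form is $(Pu,u)$. Any other weight reduces to this one by conjugation, and a semibounded elliptic operator necessarily has even order. Put
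$$\mathcal D_{\max}=\{u\in x^{-\nu/2}L^2_b: Pu\in x^{\nu/2}L^2_b\}.$$
If $A$ is bounded below, the domain $\mathcal D_F$ of its Friedrichs extension $A_F$ is the intersection of $\mathcal D_{\max}$ with the form domain.

Let $\mathcal E_\sigma(y)$ be the finite-dimensional space of solutions of $I_y\tau=0$ of the form $x^{i\sigma}\sum_l c_l(z)\log^lx$. For real $\sigma$ put
$$\mathcal E_{\sigma,1/2}(y)=\sum_{l\ge1}(D-\sigma)^l\ker\big((D-\sigma)^{2l}|_{\mathcal E_\sigma(y)}\big).$$
When the Jordan chains of $D$ on $\mathcal E_\sigma(y)$ have even length, this is the span of their first halves. Define
$$\mathcal F_y=\bigoplus_{-\nu/2<\Im\sigma<0}\mathcal E_\sigma(y)\ \oplus\ \bigoplus_{\sigma\in\mathbb R}\mathcal E_{\sigma,1/2}(y).$$
These spaces need not form a vector bundle.

Let $L^2(Y;\mathcal F)$ be the space of measurable sections $\tau$ on $\mathbb R_t\times\partial M$ that restrict to an element of $\mathcal F_y$ for almost every $y$ and lie in $L^2$ on $\{0<t<1\}$. Define $H^\kappa(Y;\mathcal F)$ in the same way, with $H^\kappa$ in place of $L^2$.

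Finally, consider the following condition.

**(N)** $N(y,\eta)\ge0$ on $C_c^\infty(\mathbb R\times Z_y)$ for all $(y,\eta)\in T^*Y$. For $\eta\neq0$, zero is not an eigenvalue of the Friedrichs extension of $x^{-2m}N(y,\eta)$ in $x^{-m}L^2$.

The first part of (N) is automatic when $A$ is bounded below (Lemma 2.1). The second part is vacuous when $d=0$.

### 1.2. Previously known results

For $d=0$, the main theorem of Gil and Mendoza [GM, Theorem 8.12] says that
$$\mathcal D_F=\mathcal D_{\max}\cap(L^2_b+\omega\mathcal F).$$
Its difficult part concerns the real, or *critical*, roots. Krainer [K] proved an analogue for dilation invariant operators with abstract operator coefficients.

For $d>0$, the most general result I know is due to Krainer and Mendoza [KM]. They assume semiboundedness, condition (N), and in addition:

- $2m=\nu=2$;
- at no point $y$ is there an indicial root with $\Im\sigma\in\{-1,0,1\}$.

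Then $\mathcal F$ is a smooth bundle. They prove that $A_F$ has compact resolvent and identify $\mathcal D_F/\mathcal D_{\min}$ with a variable order Sobolev space of sections of $\mathcal F$.

Other results concern special second order operators. Brüning and Seeley [BS] give a growth condition at the edge. Mazzeo and Vertman [MV] treat the Hodge Laplacian when its indicial roots are constant. Scalar Hardy inequalities with a variable coefficient that reaches the critical value are studied in [BMS].

### 1.3. New results

**Theorem 1.** *Suppose that $A$ is bounded below and that (N) holds. Then*
$$\mathcal D_F=\mathcal D_{\max}\cap\big(L^2_b+\omega L^2(Y;\mathcal F)\big).\tag{1.1}$$
*Moreover, there is $\kappa>0$ such that*
$$\mathcal D_F\subset x^\kappa L^2_b+\omega H^\kappa(Y;\mathcal F).\tag{1.2}$$
*Also $\mathcal D_F\subset x^{-\varepsilon}H^{2m}_e$ for every $\varepsilon>0$, and $A_F$ has compact resolvent.*

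**Theorem 2.** *The following are equivalent.*

(a) *$A$ is bounded below and (N) holds.*

(b) *The principal symbol of $P$ is positive definite and (N) holds.*

(c) *There is a constant $c_0$ such that for every $\gamma>0$,*
$$\|x^\gamma u\|^2\le C_\gamma\big((Pu,u)+c_0\|x^{\nu/2}u\|^2\big),\qquad u\in C_c^\infty .$$

For $d=0$, formula (1.1) is the theorem of [GM], which our proof does not use. For $d>0$ it determines $\mathcal D_F$ without either additional restriction of [KM]. The main new case is that of critical roots which vary along the edge. There $\mathcal F_y$ can be merely Hölder continuous in $y$, even where its dimension is constant (Example 9.1).

Theorem 2 derives semiboundedness from the symbols, although $I_y(\sigma)$ may degenerate for real $\sigma$. Example 9.3 shows that Theorem 1 fails without (N).

We do not determine the best $\kappa$ in (1.2). Under the additional restrictions of [KM], that paper gives the exact regularity of the boundary values.

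### 1.4. Method

The proof has three main steps.

1. The part of $\mathcal F$ near the real axis is a Hölder continuous bundle (§3).
2. Its elements can be cut off with bounded energy, by means of the Cayley–Hamilton theorem (§4).
3. After auxiliary unknowns are added, the problem with variable roots becomes a small perturbation of the one with frozen coefficients (§6).

Several ingredients are borrowed. The uniqueness argument in Lemma 3.1 is that of [GM, §6]. Canonical forms for indefinite inner products were used in this context in [K]. Stability of invariant Lagrangian subspaces is studied in [RR]. The cutoff $\omega(x\langle D_y\rangle)$ comes from Schulze's edge calculus [S]. The combination of a large parameter with the maximality of selfadjoint operators follows [KM].

## 2. Preliminaries

We use the following standard facts.

**(E1)** ([M, §3].) If $u,Pu\in x^\beta L^2_b$, then $u\in x^\beta H^{2m}_e$, with the corresponding estimate. The space $C_c^\infty$ is dense in $x^\beta H^{2m}_e$, which embeds compactly in $x^{\beta'}L^2_b$ for $\beta'<\beta$. In particular, $P$ is selfadjoint in $L^2_b$ with domain $H^{2m}_e$. If its symbol is positive, it is bounded below there by Gårding's inequality.

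**(E2)** ([Ko], [M].) A horizontal strip of finite width contains finitely many indicial roots. If such a strip is closed and free of roots at $y_0$, it is free of roots for nearby $y$. If no root lies on $\Im\sigma=-\beta$, then
$$I_y:x^\beta H^{s+2m}(\mathbb R\times Z)\to x^\beta H^s(\mathbb R\times Z)$$
has an inverse $I_{y,\beta}^{-1}$. If no root lies on $|\Im\sigma|=\delta$ and $g\in x^\delta L^2\cap x^{-\delta}L^2$, then
$$I_{y,-\delta}^{-1}g-I_{y,\delta}^{-1}g\ \in\ \mathcal T_y:=\bigoplus_{|\Im\sigma|<\delta}\mathcal E_\sigma(y).$$

**(E3)** Suppose that the principal symbol is positive. In a chart, for $\zeta=(\eta,\lambda)\in\mathbb R^{d+1}\setminus0$, put
$$N_\zeta=N(0,\eta)+(\lambda x)^{2m},\qquad \mathcal W=\{v: x^lv\in H^{2m-l}(\mathbb R\times Z),\ 0\le l\le 2m\}.$$
Then $C_c^\infty$ is dense in $\mathcal W$. For each weight $\varrho=x^\beta(1+x)^{\beta'}$,
$$\|\varrho v\|_{\mathcal W}\le C(\|\varrho N_\zeta v\|+\|\varrho v\|)$$
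whenever the right side is finite. Indeed, on the slab $|t-n|<2$ the operator $N_\zeta$ is elliptic with parameter $e^{-n}$, uniformly in $n\in\mathbb Z$. Multiply the interior estimates with parameter [Sh, §9] by $\varrho(e^{-n})$ and sum their squares.

**(E4)** If $0\le s<\beta<1$, then $\|gu\|_{H^s(\mathbb R^d)}\le C\|g\|_{C^\beta}\|u\|_{H^s(\mathbb R^d)}$. This holds for Hilbert space valued $u$ and operator valued $g$, by the double integral formula for the $H^s$ norm.

**(E5)** If a sequence is bounded in the form domain of a semibounded operator and converges in the underlying Hilbert space, its limit belongs to the form domain.

**Lemma 2.1.** *Fix a chart, $\eta\in\mathbb R^d$, and $\phi\in C_c^\infty(\mathbb R^d)$ of norm one. For large $\rho$ and $w\in\mathcal W$ supported in $x\le\rho^{1/2}$, put*
$$u_\rho=\rho^{d/4}\phi(\rho^{1/2}y)\,e^{i\rho y\cdot\eta}\,w(\rho x,z).$$
*Then $\|x^\beta u_\rho\|=\rho^{-\beta}\|x^\beta w\|$ and*
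$$(Pu_\rho,u_\rho)=(N(0,\eta)w,w)+O(\rho^{-1/2}\|w\|_{\mathcal W}^2).$$
*Consequently $N(y,\eta)$ is symmetric. If $A$ is bounded below, then $N(y,\eta)\ge0$ and the principal symbol of $P$ is positive definite.*

*Proof.* In the variables $\tilde x=\rho x$ and $\tilde y=\rho^{1/2}y$, conjugation by the exponential turns $xD_y$ into $\tilde x(\eta+\rho^{-1/2}D_{\tilde y})$. On the support of $u_\rho$ we have $p_{j\alpha}(x,y)-p_{j\alpha}(0,0)=O(\rho^{-1/2})$. This gives the formulas. Letting $\rho\to\infty$ with $w\in C_c^\infty$ fixed gives the assertions about $N$.

If $A$ is bounded below, the usual oscillatory test shows that the principal symbol is nonnegative in the interior. It is then positive definite everywhere, by continuity and ellipticity. ∎

In §§3–7 we assume that the principal symbol is positive and that $N(y,\eta)\ge0$ for all $(y,\eta)$. Since $I_y=N(y,0)$, Plancherel's theorem gives $I_y(\sigma)\ge0$ for real $\sigma$.

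## 3. A Hölder continuous bundle of boundary values

**Lemma 3.1.** *Fix $n$ and $K$. Let $\Sigma$ be the set of pairs $(\mathsf B,\mathsf J)$ of complex $n\times n$ matrices satisfying*
$$\mathsf J=\mathsf J^*,\qquad \mathsf J\mathsf B=\mathsf B^*\mathsf J,\qquad \|\mathsf B\|,\|\mathsf J\|,\|\mathsf J^{-1}\|\le K,$$
$$\mathsf J(\sigma-\mathsf B)^{-1}\ge-K\quad\text{for all }\sigma\in\mathbb R\setminus\operatorname{spec}\mathsf B .$$
*For such a pair, the Jordan blocks of $\mathsf B$ at real eigenvalues have even size. Let $L$ be spanned by the first halves of the corresponding chains and by the generalized eigenspaces with $\Im\sigma<0$. Then $L$ is Lagrangian, that is, equal to its $\mathsf J$-orthogonal. The Euclidean orthogonal projection onto $L$ is a Hölder continuous function on $\Sigma$.*

*Proof.* Write $\langle u,v\rangle=v^*\mathsf Ju$. The canonical form theorem [GLR, Theorem 5.1.1] gives the following description. The generalized eigenspaces for $\sigma$ and $\sigma'$ are orthogonal unless $\sigma'=\bar\sigma$, in which case they are dual. For a real eigenvalue $\sigma_0$, the generalized eigenspace is an orthogonal sum of chains $e_1,\dots,e_p$ with
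$$(\mathsf B-\sigma_0)e_l=e_{l-1},\quad e_0=0,\qquad \langle e_l,e_{l'}\rangle=\epsilon\,\delta_{l+l',p+1},\quad\epsilon=\pm1 .$$
The quantity $\langle(\sigma-\mathsf B)^{-1}e_p,e_p\rangle=\epsilon(\sigma-\sigma_0)^{-p}$ is bounded below. Hence $p$ is even and $\epsilon=1$. It follows that $L$ is Lagrangian.

We claim that $L$ is the only invariant Lagrangian subspace on which $\mathsf B$ has spectrum in $\Im\sigma\le0$. A different one, $L'$, would contain a generalized eigenvector $u\notin L$ for a real eigenvalue $\sigma_0$. After applying a power of $\mathsf B-\sigma_0$, we may assume $(\mathsf B-\sigma_0)u\in L$. Then $u\equiv\sum_i a_ie^{(i)}_{p_i/2+1}$ modulo $L$, where $i$ runs over the chains at $\sigma_0$. Therefore
$$\langle(\mathsf B-\sigma_0)u,u\rangle=\sum_i|a_i|^2\ne0,$$
although the form vanishes on $L'$. This proves the claim.

The projection $\pi$ onto $L$ is thus the unique solution of
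$$\pi=\pi^*=\pi^2,\quad \operatorname{tr}\pi=n/2,\quad(1-\pi)\mathsf B\pi=0,\quad\pi\mathsf J\pi=0,\quad\operatorname{spec}(\pi\mathsf B\pi)\subset\{\Im\sigma\le0\}.$$
These conditions and those defining $\Sigma$ are closed. They are semialgebraic by the Tarski–Seidenberg theorem. So $\pi$ has a compact semialgebraic graph, and in particular is continuous.

The Łojasiewicz inequality [BCR, Corollary 2.6.7] says that continuous semialgebraic functions $f,g$ on a compact semialgebraic set with $f^{-1}(0)\subset g^{-1}(0)$ satisfy $|g|^l\le C|f|$ for some $l$ and $C$. Apply it on $\Sigma\times\Sigma$ to $f(s,s')=|s-s'|$ and $g(s,s')=|\pi(s)-\pi(s')|$. ∎

On $\bigoplus_\sigma\mathcal E_\sigma(y)$ define the Green form
$$J_y(\tau,\tau')=i\,(\tau,I_y(\omega\tau'))=i\,(\tau,[I_y,\omega]\tau').$$
The commutator is skew-symmetric and supported in $0<t<1$, so $J_y$ is Hermitian. It is unchanged if $\omega$ is altered by a function of compact support in $t$. Hence it is invariant under translation in $t$, and $D$ is $J_y$-symmetric.

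**Proposition 3.2.** *Fix a chart and $\delta>0$ such that $I_0$ has no root on $|\Im\sigma|=\delta$. For $y$ near $0$, the form $J_y$ is nondegenerate on $\mathcal T_y$, and*
$$\mathcal L_y=\bigoplus_{-\delta<\Im\sigma<0}\mathcal E_\sigma(y)\oplus\bigoplus_{\sigma\in\mathbb R}\mathcal E_{\sigma,1/2}(y)$$
*is a Lagrangian subspace of constant dimension $k$. There are $\theta\in(0,1)$ and isomorphisms*
$$\Phi_y:\mathbb C^k\to\mathcal L_y,\qquad\Phi_yc=\Gamma_y\,x^{iB_y}c,$$
*where the matrices $B_y$ and the maps $\Gamma_y:\mathbb C^k\to C^\infty(Z)$ are of class $C^\theta$ in $y$.*

*Proof. The spaces $\mathcal T_y$ form a smooth bundle.* For $h\in H^s((0,1)_t\times Z)$, with $s\ge2m$, put
$$\Pi_yh=(I_{y,-\delta}^{-1}-I_{y,\delta}^{-1})[I_y,\omega]h\in\mathcal T_y .$$
For $\tau\in\mathcal T_y$, the two inverses send $[I_y,\omega]\tau$ to $\omega\tau$ and $(\omega-1)\tau$ respectively. Thus $\Pi_y\tau=\tau$. Identify $\mathcal T_y$ with its restriction to $0<t<1$. Then $\Pi_y$ is a smooth family of projections onto $\mathcal T_y$. Applying $\Pi_y$ to a basis of $\mathcal T_0$ gives a smooth frame.

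*Nondegeneracy.* Let $g\in C_c^\infty$, $u_\pm=I^{-1}_{y,\pm\delta}g$ and $\tau'=u_--u_+$. The section
$$w=u_--\omega\tau'=(1-\omega)u_-+\omega u_+$$
lies in $x^\delta H^{2m}\cap x^{-\delta}H^{2m}$. Hence $(\tau,I_yw)=0$ for $\tau\in\mathcal T_y$, that is, $J_y(\tau,\tau')=i(\tau,g)$. Since $g$ is arbitrary, $J_y$ is nondegenerate.

*The resolvent bound.* Let $\tau\in\mathcal T_y$ and $g=I_y(\omega\tau)$. The function $F(\sigma)=\int e^{i\sigma t}\omega\tau\,dt$ continues meromorphically from $\Im\sigma>\delta$, and $I_y(\sigma)F(\sigma)=\int e^{i\sigma t}g\,dt$. For $0\le t\le1$,
$$e^{-i\sigma t}F(\sigma)=i\big((\sigma-D)^{-1}\tau\big)(t)+\int_0^1e^{i\sigma(s-t)}\big((\omega\tau)(s)-\mathbf 1_{s>t}\,\tau(s)\big)\,ds,$$
where the resolvent is taken in $\mathcal T_y$. Pair this with $g(t)$ and integrate in $t$. For real $\sigma$ that is not a root, we get
$$0\le(F(\sigma),I_y(\sigma)F(\sigma))_{L^2(Z)}=J_y((\sigma-D)^{-1}\tau,\tau)+O(|\tau|^2),$$
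uniformly in $\sigma$ and $y$. Here $|\tau|$ is the norm in the smooth frame.

In that frame, $y\mapsto(D|_{\mathcal T_y},J_y)$ is therefore a smooth map with values in a set $\Sigma$ as in Lemma 3.1. The lemma shows that $\mathcal L_y$ is Lagrangian and has a Hölder frame $\Phi_y$. Let $B_y$ be the matrix of $D$ in this frame, and put $\Gamma_yc=(\Phi_yc)|_{x=1}$. ∎

By Schur triangularization, $k\times k$ matrices $G$ in a bounded set satisfy
$$\|e^{tG}\|\le C(1+t)^{k-1}e^{t\max\Re\operatorname{spec}G},\qquad t\ge0.\tag{3.1}$$

We use Proposition 3.2 in two ways. First take $\delta>\nu/2$. Then $\mathcal F_y\subset\mathcal L_y$, so $J_y$ vanishes on $\mathcal F_y\times\mathcal F_y$. Also, (3.1) and the compactness of $Y$ give
$$\mathcal S:=L^2_b+\omega L^2(Y;\mathcal F)\subset x^{-\varepsilon}L^2_b\qquad\text{for all }\varepsilon>0.\tag{3.2}$$

Second, take $\delta$ so small that all roots of $I_0$ in $|\Im\sigma|\le\delta$ are real. By (E2), decreasing $\delta$ does not change $\mathcal L_y$ for $y$ near $0$. So we may keep $\Phi$ and $\theta$ and arrange that $2\delta<\min(\theta,\nu)$. On a small ball $|y|\le r_0<1$ we then have
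$$\mathcal L_y\subset\mathcal F_y,\qquad\operatorname{spec}B_y\subset\{-\delta/8\le\Im\sigma\le0\}.$$
We call this ball, with these data, a *good chart*. Every point of $Y$ is the centre of good charts with arbitrarily small $\delta$. In a good chart, (3.1) and Duhamel's formula give
$$\|e^{-itB}\|_{C^\theta}\le C(1+t)^{2k},\qquad\|e^{itB}\|_{C^\theta}\le Ce^{\delta t/4},\qquad t\ge0.\tag{3.3}$$
The case $k=0$ is allowed. All terms involving $\mathcal L$ are then absent.

## 4. Cutting off with bounded energy

Work in a good chart, and let $(U_sf)(t)=f(t-s)$. On $\mathcal L_y$ the translation $U_{-T}$ has matrix $e^{-iTB_y}$. For $T\ge1$, write
$$\det(1-\mu e^{-iTB_y})=\sum_{j=0}^kq_j(T,y)\mu^j .$$
The eigenvalues of $e^{-iTB_y}$ lie in the closed unit disc. Together with (3.3), this gives
$$q_0=1,\qquad|q_j|\le\binom kj,\qquad\|q_j(T,\cdot)\|_{C^\theta}\le CT^{2k^2}.\tag{4.1}$$
For $\tau\in\mathcal L_y$ define its *tail*
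$$\tau_T=-\sum_{j=1}^kq_j(T,y)\,U_{jT}(\omega\tau).$$

**Lemma 4.1.** *Let $\tau=\Phi_yc$. The following hold with constants independent of $y$ and $T$.*

(i) *$\tau_T=0$ for $t\le T$, and $\tau_T=\tau$ for $t\ge kT+1$.*

(ii) *$\|I_y\tau_T\|\le C|c|$, and $(I_y\tau_T,\omega\tau')=0$ for all $\tau'\in\mathcal F_y$.*

(iii) *$(I_yU_s(\omega\tau),U_{s'}(\omega\tau))=0$ whenever $|s-s'|\ge1$.*

(iv) *$|(I_y(\omega\tau-\tau_T),\omega\tau-\tau_T)|\le C|c|^2$.*

*Proof.* The Cayley–Hamilton theorem gives $\sum_{j=0}^kq_jU_{jT}\tau=0$, which proves (i).

The section $I_yU_s(\omega\tau)$ is supported in $s\le t\le s+1$ and has norm at most $C|c|$. It is orthogonal to $\mathcal F_y$, because $\mathcal F_y$ is translation invariant and $J_y$ vanishes on it. This proves (ii).

On the same support, $U_{s'}(\omega\tau)$ equals either $0$ or $U_{s'}\tau\in\mathcal F_y$. This proves (iii).

By (iii), the pairing in (iv) equals $\sum_{j=0}^k|q_j|^2\,(I_y(\omega\tau),\omega\tau)$. Now use (4.1). ∎

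## 5. The normal family

In a good chart put $\mathcal X=x^\delta\mathcal W\oplus\omega\mathcal L_0$. Let $\mathcal H_\eta\subset x^{-m}L^2$ be the form domain of $x^{-2m}N(0,\eta)$.

**Proposition 5.1.** *We have $\mathcal X\subset\mathcal H_\eta$. The bounded operator $N_\zeta:\mathcal X\to x^\delta L^2$ is bijective if $\lambda\ne0$. If (N) holds, it is bijective for all $\zeta=(\eta,\lambda)\ne0$, and its inverse is uniformly bounded for $|\zeta|=1$.*

*Proof.* Write $N=N(0,\eta)$. On $x\le1$, the operators $N-I_0$ and $N_\zeta-I_0$ have order at most $2m-1$ and coefficients $O(x)$. Recall that $2\delta<1$.

*The inclusion.* For $v\in C_c^\infty$,
$$(Nv,v)+\|x^mv\|^2\le\|x^{-\delta}Nv\|\,\|x^\delta v\|+\|x^mv\|^2\le C\|v\|^2_{x^\delta\mathcal W}.$$
Hence $x^\delta\mathcal W\subset\mathcal H_\eta$.

For $\tau\in\mathcal L_0$, the sections $\omega\tau-\tau_T\in C_c^\infty$ are supported in $x\le1$ and converge to $\omega\tau$ in $x^{-\delta}H^{2m}$. The quadratic form of $N-I_0$ is therefore bounded on them. So is that of $I_0$, by Lemma 4.1(iv). Thus $\omega\tau\in\mathcal H_\eta$ by (E5).

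*Injectivity.* By the inclusion, a nonzero element of the kernel is an eigenvector of the Friedrichs extension of $x^{-2m}N$, with eigenvalue $-\lambda^{2m}$. This is excluded in both cases.

*Closed range.* By (E2),
$$\|v\|_{x^\delta L^2}\le\|(1-\omega)v\|_{x^\delta L^2}+C\|I_0(\omega v)\|_{x^\delta L^2}.$$
By Rellich's theorem, the maps $v\mapsto(1-\omega)v$ and $v\mapsto I_0(\omega v)-\omega N_\zeta v$ are compact from $x^\delta\mathcal W$ to $x^\delta L^2$. So (E3) bounds $\|v\|_{x^\delta\mathcal W}$ by $C\|N_\zeta v\|_{x^\delta L^2}$ plus compact terms. Hence $N_\zeta(x^\delta\mathcal W)$ is closed. Since $\mathcal L_0$ is finite-dimensional, $N_\zeta\mathcal X$ is closed too.

*Dense range.* Let $w\in x^{-\delta}L^2$ annihilate $N_\zeta\mathcal X$. Then $N_\zeta w=0$. Thus $w\in x^{-\delta}\mathcal W$ and $I_0(\omega w)\in x^\delta L^2\cap x^{-\delta}L^2$. By (E2), $w=v+\omega\tau$ with $v\in x^\delta\mathcal W$ and $\tau\in\mathcal T_0$.

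For $\tau'\in\mathcal L_0$ we have
$$0=(w,N_\zeta(\omega\tau'))-(N_\zeta w,\omega\tau').$$
The terms containing $v$ or $N_\zeta-I_0$ cancel on integration by parts. Since $I_0(\omega\tau)=I_0((\omega-1)\tau)$, what remains is
$$0=(\omega\tau,I_0(\omega\tau'))-((\omega-1)\tau,I_0(\omega\tau'))=-iJ_0(\tau,\tau').$$
As $\mathcal L_0$ is Lagrangian, $\tau\in\mathcal L_0$. So $w\in\mathcal X$, and $w=0$ by injectivity.

The uniform bound follows from the norm continuity of $\zeta\mapsto N_\zeta$. ∎

## 6. Local solvability with variable roots

On $\mathbb R_t\times\mathbb R^d_y\times Z$, put
$$\chi=\omega(x\langle D_y\rangle),\qquad\mathcal Z_\kappa=x^{-\kappa}H^{2m}\big(\mathbb R_t;H^{2\kappa}(\mathbb R^d;H^{2m}(Z))\big),$$
where $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$.

**Lemma 6.1.** *Let $0<\kappa\le1/2$, $j\le2m$, $\alpha\ne0$ and $\beta\ge2\kappa$. The operators*
$$D^j(\chi-1),\qquad x^{|\alpha|}D_y^\alpha D^j\chi,\qquad x^\beta D^j\chi$$
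*are bounded from $\mathcal Z_\kappa$ to $x^\kappa L^2(\mathbb R^{1+d};H^{2m}(Z))$.*

*Proof.* After Fourier transformation in $y$, each is a sum of terms $h(x,\eta)D^l$ with $l\le j$ and $|h|\le C(x\langle\eta\rangle)^{2\kappa}$. ∎

**Proposition 6.2.** *Assume (N) and fix a good chart. There are $r\in(0,r_0)$ and $C$ with the following property. Put $\Omega=\{x<r,\ |y|<r\}$. For every $\lambda\ge1$ there is a linear map $G_\lambda$ on $x^\delta L^2(\Omega)$ such that $u=G_\lambda f$ satisfies, on $\Omega$:*

(i) *$(P+(\lambda x)^{2m})u=f$;*

(ii) *$\|x^\delta u\|_{H_e^{2m-1}}\le C\lambda^{-2\delta}\|x^{-\delta}f\|$;*

(iii) *$u-\Phi c\in x^\delta L^2$ for some $c\in H^{\delta/2}(\mathbb R^d;\mathbb C^k)$.*

*Proof.* **Step 1: rescaling.** Substitute $(x/\lambda,y/\lambda)$ for $(x,y)$. This preserves $D$ and $xD_y$. In the new variables, let $x'=\min(x/\lambda,r)$, and let $y'$ be the point of the ball $\{|y|\le r\}$ nearest to $y/\lambda$. On the dilate of $\Omega$, our operator agrees with
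$$\tilde P=\sum p_{j\alpha}(x',y')x^{|\alpha|}D_y^\alpha D^j+x^{2m},$$
which is defined on all of $\mathbb R\times\mathbb R^d\times Z$. Its coefficients will never be differentiated in $x$ or $y$. Write $\tilde I,\Gamma,B$ for $I_{y'},\Gamma_{y'},B_{y'}$.

It suffices to solve $\tilde Pu=f$, linearly in $f\in x^\delta L^2$, with
$$\|x^\delta u\|_{H^{2m-1}_e}\le C\|x^{-\delta}f\|,\qquad u-\Gamma x^{iB}c\in x^\delta L^2,\quad c\in H^{\delta/2},\tag{6.1}$$
where $C$ is independent of $\lambda$. Undoing the substitution produces the factor $\lambda^{-2\delta}$ and replaces $c(y)$ by $(\lambda^{iB}c)(\lambda y)$.

**Step 2: an enlarged system.** The identity $I_y\Phi_y=0$ says that $\sum_jp_{j0}(0,y)\Gamma_yB_y^j=0$. Hence, on $\mathbb C^k$-valued functions of $(t,y)$,
$$\tilde I\,\Gamma=Q\,(D-B),\qquad Q=\sum_jp_{j0}(0,y')\,\Gamma\sum_{l<j}B^{j-1-l}D^l .\tag{6.2}$$

Let $\mathcal V$ be the Hilbert space of sections $v$ such that
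$$x^{n+|\alpha|}D_y^\alpha D^jv\in x^\delta L^2(\mathbb R^{1+d};H^l(Z))$$
for all nonnegative integers with $n+|\alpha|+j+l\le2m$. Put
$$\mathcal A^j=x^{-\delta}H^j\big(\mathbb R;H^{2\delta}(\mathbb R^d;\mathbb C^k)\big),\qquad\mathcal B=\mathcal A^{2m-1}\cap x^\delta H^{2m-1}\big(\mathbb R;L^2(\mathbb R^d;\mathbb C^k)\big).$$
These spaces do not depend on $r$ or $\lambda$. Define
$$\mathbf T:\mathcal V\oplus\mathcal A^{2m}\oplus\mathcal B\to x^\delta L^2\oplus\mathcal A^{2m-1},$$
$$\mathbf T(v,a,b)=\Big(\tilde Pv+(\tilde P-\tilde I)\chi\Gamma a+\tilde I(\chi-1)\Gamma a+Qb,\ \ (D-B)a-b\Big).$$

By (E4), $\Gamma$ maps $\mathcal A^{2m}$ to $\mathcal Z_\delta$, and $B$ is bounded on each $\mathcal A^j$. Also
$$p_{j0}(x',y')-p_{j0}(0,y')=O(x')=O(r^{1-2\delta}x^{2\delta}).\tag{6.3}$$
So $\mathbf T$ is bounded, by Lemma 6.1. By (6.2),
$$\mathbf T(v,a,b)=(f,0)\iff(D-B)a=b\ \text{ and }\ \tilde P(v+\chi\Gamma a)=f.\tag{6.4}$$

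**Step 3: the frozen system is surjective.** Let $\mathbf T_0$ be the operator obtained by setting $r=0$. The matrix $B_0$ has real spectrum, so $D-B_0:\mathcal A^{2m}\to\mathcal A^{2m-1}$ is invertible. It is therefore enough to solve $\mathbf T_0(v,a,b)=(f,0)$.

Take the Fourier transform in $y$ and use the variable $\xi=x\langle\eta\rangle$. The operator $\tilde P$ becomes $N_\zeta$ in the variable $\xi$, with $\zeta=(\eta,1)/\langle\eta\rangle$. Proposition 5.1 gives a solution $v_\eta(\xi)+\omega(\xi)\Gamma_0\xi^{iB_0}c_\eta$, measurable in $\eta$, with
$$\|v_\eta\|_{\xi^\delta\mathcal W}+|c_\eta|\le C\langle\eta\rangle^{-\delta}\|x^{-\delta}\hat f(\cdot,\eta)\|.$$
Let $\omega_1(\xi)=\omega(\xi/e)$, so that $\omega\omega_1=\omega$. Put
$$\hat v=v_\eta(\xi),\qquad\hat a=\omega_1(\xi)\,\xi^{iB_0}c_\eta,\qquad\hat b=(D\omega_1)(\xi)\,\xi^{iB_0}c_\eta .$$
We have $x^{-\delta}=\langle\eta\rangle^\delta\xi^{-\delta}$ and $x^\delta\langle\eta\rangle^{2\delta}=\langle\eta\rangle^\delta\xi^\delta$. Plancherel's theorem therefore gives $(v,a,b)\in\mathcal V\oplus\mathcal A^{2m}\oplus\mathcal B$. By (6.4), this is a solution.

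**Step 4: perturbation.** The functions $\Gamma-\Gamma_0$ and $B-B_0$ are $O(r^\theta)$ in the supremum norm and bounded in $C^\theta$, uniformly in $\lambda\ge1$. For $2\delta<\beta<\theta$ they are thus $O(r^{\theta-\beta})$ in $C^\beta$. Moreover $p_{j\alpha}(x',y')-p_{j\alpha}(0,0)=O(r)$. With (E4), (6.3) and Lemma 6.1, these bounds give
$$\|\mathbf T-\mathbf T_0\|\le C(r^{\theta-\beta}+r^{1-2\delta}).$$

Since $\mathbf T_0$ has a bounded right inverse, so does $\mathbf T$ for small $r$, with norm bounded independently of $\lambda$. Apply it to $(f,0)$ and put $u=v+\chi\Gamma a$. Then $\tilde Pu=f$.

The estimate in (6.1) holds for $v$ because $x^\delta\le x^{-\delta}(1+x)$. It holds for $\chi\Gamma a$ by Lemma 6.1, since this section is supported in $x\le1$.

**Step 5: the boundary value.** We have
$$x^{-\delta/2}\langle\eta\rangle^{\delta/2}=(x^{-\delta})^{3/4}\big(x^\delta\langle\eta\rangle^{2\delta}\big)^{1/4},$$
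so $b\in x^{\delta/2}L^2(\mathbb R;H^{\delta/2})$. By (3.3) and (E4), the integral in
$$c=a|_{t=0}-i\int_0^\infty e^{isB}b(s)\,ds$$
converges in $H^{\delta/2}$. The equation $(D-B)a=b$ gives
$$a(t)-e^{-itB}c=i\int_t^\infty e^{i(s-t)B}b(s)\,ds .$$
The right side lies in $x^\delta L^2$ by (3.3) and Young's inequality, because $b\in x^\delta L^2$. Therefore
$$u-\Gamma x^{iB}c=v+(\chi-1)\Gamma a+\Gamma(a-x^{iB}c)\in x^\delta L^2 .$$
This completes the proof of (6.1). ∎

## 7. Regular sections and global solvability

Call $u$ *regular* if, for some $\kappa>0$,
$$Pu\in x^\kappa L^2_b\qquad\text{and}\qquad u-\sum_i\omega\tau_i\in x^\kappa L^2_b .$$
Here the sum is finite, and each $\tau_i$ has the form $\Phi c$ in a good chart, with $c\in H^{2\kappa}$ compactly supported in $|y|<r_0$. The number $\kappa$ may always be decreased. The regular sections form a vector space $\mathcal R$ with $C_c^\infty\subset\mathcal R\subset\mathcal S$.

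**Proposition 7.1.**

(i) *If $u\in\mathcal R$, $u'\in\mathcal S$ and $Pu'\in x^\varepsilon L^2_b$ for some $\varepsilon>0$, then $(Pu,u')=(u,Pu')$.*

(ii) *If $x^{-2m}P$ is bounded below on $C_c^\infty\subset x^{-m}L^2_b$, then its form domain contains $\mathcal R$.*

*Proof.* We show that $u\in\mathcal R$ is a finite sum of sections $w$, with $Pw\in x^\kappa L^2_b$, that admit approximations $w_T\in C_c^\infty$ with the following properties as $T\to\infty$:

1. $w_T\to w$ in $x^{-\varepsilon}L^2_b$ for every $\varepsilon>0$;
2. $(Pw_T,w_T)$ is bounded;
3. $(Pw_T,u')\to(Pw,u')$ for every $u'\in\mathcal S$.

Then (i) follows by passing to the limit in $(Pw_T,u')=(w_T,Pu')$, and (ii) follows from (E5). By density and (3.2), every $w\in x^\kappa H^{2m}_e$ has such approximations.

Consider one term $\tau=\Phi c$ of $u$, with $2\kappa<\theta$. Choose $\psi(y)\in C_c^\infty(\{|y|<r_0\})$ equal to $1$ near $\operatorname{supp}c$. Let $I$ denote $I_y$ acting fibrewise. If $e\in\mathcal Z_\kappa$ is supported in $\{x\le1,\ y\in\operatorname{supp}c\}$, then
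$$\psi\chi e-e=\psi(\chi-1)e,\qquad P\psi\chi e-Ie=[P,\psi]\chi e+\psi(P-I)\chi e+\psi I(\chi-1)e .$$
Since $[P,\psi]\in x\operatorname{Diff}_e^{2m-1}$, Lemma 6.1 gives
$$\|\psi\chi e-e\|_{x^\kappa L^2}+\|P\psi\chi e-Ie\|_{x^\kappa L^2}\le C\|e\|_{\mathcal Z_\kappa}.\tag{7.1}$$
By (3.3), (4.1) and (E4),
$$\omega\tau\in\mathcal Z_\kappa,\qquad\|\tau_T\|_{\mathcal Z_\kappa}\le CT^{2k^2}e^{-\kappa T}\longrightarrow0.\tag{7.2}$$

Put
$$f_T=\omega\tau-\tau_T,\qquad w=\psi\chi(\omega\tau),\qquad w_T=\psi\chi f_T .$$
The section $f_T$ is smooth in $(t,z)$ with values in $L^2_y$, and it has compact support in $t$. Since $\chi$ is smoothing in $y$, we have $w_T\in C_c^\infty$.

Property 1 holds because $\|x^\varepsilon\tau_T\|\le C_\varepsilon e^{-\varepsilon T}$.

For property 2, note that $w_T-f_T$ and $Pw_T-If_T$ are bounded in $x^\kappa L^2$, by (7.1) and (7.2). The sections $f_T$ and $If_T$ are bounded in $x^{-\kappa}L^2$. Hence
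$$(Pw_T,w_T)=(If_T,f_T)+O(1),$$
which is bounded by Lemma 4.1(iv).

For property 3, (7.1) and (7.2) give $Pw-Pw_T-I\tau_T\to0$ in $x^\kappa L^2$. By (3.2), it remains to show that $(I\tau_T,u')\to0$. Write $u'=v'+\omega\tau'$ with $v'\in L^2_b$ and $\tau'\in L^2(Y;\mathcal F)$. Lemma 4.1(i) and (ii) give
$$|(I\tau_T,u')|=|(I\tau_T,v')|\le C\|c\|_{L^2}\|v'\|_{L^2(t\ge T)}\longrightarrow0 .$$

Finally, (7.1) shows that $w-\omega\tau$ and $Pw$ lie in $x^\kappa L^2_b$. Subtract these sections $w$ from $u$, one for each $\tau_i$. By (E1), the remainder lies in $x^\kappa H_e^{2m}$. ∎

**Proposition 7.2.** *Assume (N), let $0<\gamma\le1/2$, and put $P_\lambda=P+(\lambda x)^{2m}$. For all sufficiently large $\lambda$ and every $f\in x^\gamma L^2_b$, the equation $P_\lambda u=f$ has a solution $u\in\mathcal R$. The exponent $\kappa$ of $u$ can be chosen independently of $f$.*

*Proof.* Cover $\partial M$ by finitely many sets $\Omega_i$, $i\ge1$, as in Proposition 6.2, using good charts with $\delta_i\le\gamma$. Let $G_i$ be the corresponding solution operators.

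Choose a partition of unity $\phi_0+\sum_{i\ge1}\phi_i=1$, with $\phi_0$ supported in the interior and $\phi_i$ supported in $\Omega_i$. Choose cutoffs $\psi_i$ with the same support properties and with $\psi_i\phi_i=\phi_i$. For $i\ge1$, take $\psi_i$ to depend only on $(x,y)$. Then $[P,\psi_i]\in x\operatorname{Diff}_e^{2m-1}$ for all $i\ge0$.

Let $\tilde x$ be smooth and strictly positive on $M$, and equal to $x$ on $\operatorname{supp}\psi_0$. For large $\lambda$ put $G_0=(P+(\lambda\tilde x)^{2m})^{-1}$ on $L^2_b$. By (E1), its norm is $O(\lambda^{-2m})$ as a map into $L^2_b$ and $O(1)$ as a map into $H_e^{2m}$. By interpolation, its norm as a map into $H^{2m-1}_e$ tends to zero.

With $G=\sum_{i\ge0}\psi_iG_i\phi_i$ we have
$$P_\lambda G=1+R,\qquad R=\sum_{i\ge0}[P,\psi_i]G_i\phi_i .$$
Since $\delta_i\le\gamma\le1-\gamma$, Proposition 6.2(ii) and the bound on $G_0$ show that $R\to0$ in the operator norm of $x^\gamma L^2_b$. For large $\lambda$, the section $u=G(1+R)^{-1}f$ solves the equation.

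By Proposition 6.2(iii), for $i\ge1$ the $i$-th summand of $u$ equals $\omega\Phi(\psi_i(0,\cdot)c_i)$ modulo $x^{\delta_i}L^2_b$, with $c_i\in H^{\delta_i/2}$. Also $Pu=f-(\lambda x)^{2m}u\in x^\gamma L^2_b$. Hence $u$ is regular, with $\kappa=\min_i\delta_i/4$. ∎

## 8. Proofs of the theorems

The implication (a) ⇒ (b) of Theorem 2 is contained in Lemma 2.1.

### Proof of (b) ⇒ (c)

It suffices to treat $0<\gamma\le\min(1,\nu)/2$.

Consider $x^{-2m}P$ in $x^{-m}L^2_b$ with domain $\{u\in\mathcal R:Pu\in x^mL^2_b\}$. It is densely defined, and it is symmetric by Proposition 7.1(i). By Proposition 7.2, $x^{-2m}P+\lambda^{2m}$ is surjective for all large $\lambda$. So the operator is selfadjoint and its resolvent set contains a negative half-line. It is therefore bounded below.

Fix $\lambda$ so large that Proposition 7.2 applies and
$$\mathfrak q(\varphi):=(P_\lambda\varphi,\varphi)\ge\|x^m\varphi\|^2,\qquad\varphi\in C_c^\infty .$$
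Let $\mathcal H\subset x^{-m}L^2_b$ be the completion of $C_c^\infty$ for $\mathfrak q$. By Proposition 7.1(ii), $\mathcal R\subset\mathcal H$.

Given $f\in x^\gamma L^2_b$, choose $u\in\mathcal R$ with $P_\lambda u=f$. For $\varphi\in C_c^\infty$,
$$|(\varphi,f)|=|(P_\lambda\varphi,u)|\le\mathfrak q(\varphi)^{1/2}\|u\|_{\mathcal H}.$$
The uniform boundedness principle gives
$$\|x^\gamma\varphi\|^2\le C\,\mathfrak q(\varphi).\tag{8.1}$$
Since $\gamma<m$, there is $C'$ such that $C(\lambda x)^{2m}\le\frac12x^{2\gamma}+C'x^\nu$ on $M$. Hence
$$\|x^\gamma\varphi\|^2\le2C(P\varphi,\varphi)+2C'\|x^{\nu/2}\varphi\|^2 .\tag{8.2}$$
Thus $A$ is bounded below, and (c) holds for any $c_0$ with $A+c_0\ge1$. ∎

### Proof of Theorem 1

Condition (b) holds, so we may keep $\gamma$, $\lambda$ and $\mathcal H$ from the preceding proof. By (8.1) and (8.2), both $\mathfrak q(\varphi)$ and the form of $A+c_0$ dominate a positive multiple of $\|x^\gamma\varphi\|^2$. Their difference is $O(\|x^\gamma\varphi\|^2)$, so the two forms are equivalent. Thus $\mathcal H$ is the form domain of $A$, and $\mathcal H\subset x^{-\gamma}L^2_b$.

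Let $u\in\mathcal D_F=\mathcal D_{\max}\cap\mathcal H$. Then $P_\lambda u\in x^\gamma L^2_b$. Proposition 7.2 gives $\tilde u\in\mathcal R\subset\mathcal H$ with $P_\lambda\tilde u=P_\lambda u$. The difference $u-\tilde u\in\mathcal H$ is $\mathfrak q$-orthogonal to $C_c^\infty$, so it vanishes. Hence
$$\mathcal D_F\subset\mathcal R\subset\mathcal S,$$
with one exponent $\kappa$ for all of $\mathcal D_F$. This proves (1.2) and one inclusion in (1.1).

Conversely, let $u'\in\mathcal D_{\max}\cap\mathcal S$. By Proposition 7.1(i), $(Pu,u')=(u,Pu')$ for all $u\in\mathcal D_F$. So $u'$ lies in the domain of $A_F^*=A_F$. This proves (1.1).

Finally, (3.2) and (E1) give $\mathcal D_F\subset x^{-\varepsilon}H^{2m}_e$. The inclusion is continuous by the closed graph theorem. Taking $\varepsilon<\nu/2$ shows that the resolvent is compact. ∎

### Proof of (c) ⇒ (a)

Condition (c) implies that $A$ is bounded below. By Lemma 2.1, the results of §§3–5 apply.

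Suppose that (N) fails at the centre of a good chart, for some $\eta\ne0$. Write $N=N(0,\eta)$, and let $0\ne w\in\mathcal H_\eta$ satisfy $Nw=0$. Iterating (E3) gives $x^m(1+x)^lw\in\mathcal W$ for every $l$. So $w$ decays rapidly as $x\to\infty$, and $x^{2m}w\in x^\delta L^2$.

By Proposition 5.1 with $\lambda=1$, there is $\tilde w\in\mathcal X\subset\mathcal H_\eta$ with $(N+x^{2m})\tilde w=x^{2m}w$. The section $w$ solves the same equation in $\mathcal H_\eta$, so $w=\tilde w$. Thus
$$w=v+\omega\tau,\qquad v\in x^\delta\mathcal W,\quad\tau\in\mathcal L_0 .$$

For $n\in\mathbb N$ put
$$e_n=\frac1n\sum_{l=1}^n\tau_{kn+l},\qquad w_n=w-e_n .$$
By (4.1), $\|e_n\|_{x^{-\varepsilon}H^{2m}}=O(e^{-\varepsilon n})$ for every $\varepsilon>0$. By Lemma 4.1(i) and the polynomial growth of $\tau$, we have $\|w_n\|_{\mathcal W}=O(n^K)$ for some $K\ge0$.

The integers $j(kn+l)$, with $1\le j\le k$ and $1\le l\le n$, are distinct. Lemma 4.1(ii) and (iii) therefore give $(I_0e_n,\omega\tau)=0$ and $(I_0e_n,e_n)=O(1/n)$. Hence
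$$(Nw_n,w_n)=-(Ne_n,w_n)=(I_0e_n,e_n)+O(e^{-\delta n})=O(1/n).$$

Take $\rho=n^{4K+2}$. By the rapid decay of $w$, the section $\omega(\rho^{-1/2}x)w_n$ differs from $w_n$ by $O(\rho^{-1})$ in $\mathcal W$. Apply Lemma 2.1 to it. For large $n$ we obtain $u_\rho\in H^{2m}_e$ with
$$(Pu_\rho,u_\rho)=O(1/n),\qquad\|x^{\nu/2}u_\rho\|^2=O(\rho^{-\nu}),\qquad\|x^\gamma u_\rho\|^2\ge c_\gamma\rho^{-2\gamma},$$
where $c_\gamma>0$. The inequality in (c) extends to $H^{2m}_e$ by density. These estimates contradict it when $2\gamma<\min\big(\nu,1/(4K+2)\big)$. ∎

### Two consequences

**Corollary 8.1.** *Assume the equivalent conditions of Theorem 2.*

(i) *If there is no real indicial root at any $y$, then $\mathcal D_F=\mathcal D_{\max}\cap H_e^{2m}$.*

(ii) *Let $P'$ be symmetric with positive principal symbol, and suppose $P'-P\in x^l\operatorname{Diff}_e^{2m}$ for an integer $l>\nu/2$. Then $x^{-\nu}P'$ is bounded below and has the same Friedrichs domain as $A$.*

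*Proof.* In (i), every good chart has $k=0$, so $\mathcal D_F\subset\mathcal R\subset H^{2m}_e$. The reverse inclusion follows from (1.1).

In (ii), the normal families agree. So Theorem 2 applies to $P'$, and the two operators have the same $\mathcal F$. Moreover, $P'-P$ maps $x^{-\varepsilon}H_e^{2m}$ into $x^{\nu/2}L^2_b$ for small $\varepsilon$. Now apply Theorem 1 to both operators. ∎

## 9. Examples

**Example 9.1 (roots that touch the critical line).** Let $M$ be a surface with $\partial M=Y=S^1$. Let $P$ be symmetric with positive symbol, and suppose that on the collar
$$P=D^{2m}+x^{2m}D_y^{2m}+\sin^2y .$$
Then $N(y,\eta)\ge(x\eta)^{2m}$, so both theorems apply. We have
$$\mathcal F_0=\operatorname{span}\{1,\log x,\dots,\log^{m-1}x\}.$$
For small $y\ne0$, the space $\mathcal F_y$ is spanned by the $m$ powers $x^{i\sigma}$ with $\sigma^{2m}=-\sin^2y$ and $\Im\sigma<0$. The trace of $D$ on $\mathcal F_y$ is a nonzero constant times $|\sin y|^{1/m}$. So $\mathcal F$ is not $C^1$ near $0$, and its Hölder exponent is at most $1/m$.

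Real roots occur here at only two points of $Y$. Even so, the second summand in (1.1) is needed. Take $m=1$ and $\nu=2$, so that near the boundary $A$ is conjugate to $-\Delta+(\sin^2y-\frac14)x^{-2}$. Put
$$\mu=(x^2+\sin^2y)^{1/2},\qquad u=\omega x^\mu .$$
Differentiation gives $Pu=O((1+t)^2x^2/\mu)$. Since $\int\mu^{-2}dy=O(1/x)$, we have $u\in\mathcal D_{\max}$. Also $u-\omega x^{|\sin y|}=O(tx)$, so $u\in\mathcal D_F$ by (1.1). But $u\notin L^2_b$, because $\int dy/|\sin y|=\infty$.

**Example 9.2 (the Hodge Laplacian).** Consider a smooth wedge metric $dx^2+x^2g_{Z_y}+g_Y$. By the pointwise computation in [MV, §2.3], the normal family of the Hodge Laplacian is, in our normalization,
$$D^2+\mathsf A_y+x^2|\eta|^2,$$
where $\mathsf A_y$ is a nonnegative elliptic operator on $Z_y$. So (N) holds.

By (1.1), a form $u\in\mathcal D_{\max}$ lies in $\mathcal D_F$ if and only if
$$u-\omega x^{\sqrt{\mathsf A}}\phi\in L^2_b$$
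for some $\phi\in L^2(\partial M)$ in the range of the fibrewise spectral projection $\mathbf 1_{[0,1)}(\mathsf A)$. The eigenvalues of $\mathsf A_y$ may vary, cross $1$, and reach $0$.

**Example 9.3 (condition (N) cannot be dropped).** Let $M=[0,5]_s\times S^1_y$, with $Y=\partial M$ and with $x$ equal to the distance to the boundary on the collar. Put
$$Q=x^2(\partial_s+D_y)x^{-1},\qquad P=Q^\star Q,$$
where $Q^\star$ is the formal adjoint in $L^2_b$. Then $P$ is elliptic and nonnegative, and $I_y(\sigma)=\sigma^2+1$. In particular $\mathcal S=L^2_b$.

The functions $u_n=xe^{n(iy-s)}$ lie in $H^2_e\cap\ker P$, and hence in $\ker A_F$. So the resolvent is not compact. Moreover $\|u_n\|/\|x^{\nu/2}u_n\|\to\infty$. By the closed graph theorem, $\ker A_F\not\subset L^2_b$, so (1.1) fails as well.
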